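\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\Omb}{\overline\Omega}
\newcommand{\p}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\DD}{\mathbf D}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rre}{Re}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Solvability of $\dbar$ is a local property and does not depend on the Sobolev order}
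\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\C^n$ be open and $1\le q\le n$. We characterize solvability of $\dbar$ with estimates in the degrees $\geq q$, with no hypothesis on the Levi form. If $\Om$ is bounded, solvability in $L^p$, $1\le p\le\infty$, or in any Banach space of distributions that admits smooth multipliers, is equivalent to solvability for germs at each point. On a bounded Lipschitz domain, estimates in one Sobolev space imply estimates in the Sobolev spaces of every real order, with the same gain. On an unbounded, uniformly Lipschitz domain, uniform local solvability in $L^2$ is necessary and sufficient for solvability in Sobolev spaces of any order with strong Gaussian weights.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation $\dbar u=f$ on an open set $\Om\subset\C^n$ that need not be pseudoconvex or bounded. Harrington and Raich \cite{HaRa15,HaRa17,HaRa18} set out to find the weakest hypothesis under which $\dbar$ has closed range on $(0,q)$-forms in $L^2$ and in $L^2$-Sobolev spaces. Their hypothesis, weak $Z(q)$, is an inequality for the Levi form. It is sufficient, and they note in \cite{HaRa19} that no necessary and sufficient condition is known. Weak $Z(q)$ passes from $q$ either to all larger degrees or to all smaller ones, so it yields solvability in one of these two ranges. Our aim is to determine exactly when this conclusion holds.

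The answer rests on two principles, and neither involves curvature. The first is that \emph{solvability with estimates in the degrees $\ge q$ is a local property}. This is true on every bounded open set and in $L^p$, H\"older and Sobolev norms alike, including the supremum norm. The second is that \emph{on a Lipschitz domain this property does not depend on the Sobolev order}. Together they reduce the Sobolev theory, on bounded and on unbounded domains, to a question about germs of $L^2$ forms at boundary points.

Local solutions cannot simply be glued, because the error made by a partition of unity is as large as the data. There are two classical remedies. The bumping method (see \cite{Ker71,HeLe88}) uses local solution operators that are compact. The weighted method of H\"ormander \cite{Hor65} and Kohn \cite{Koh73} uses an estimate whose constant improves as the weight grows. The closest earlier result known to us is of the second kind: Harrington and Raich \cite{HaRa22} show that such \emph{strong} closed range estimates localize, and they caution that closed range itself does not. For instance, $\dbar$ has closed range in $L^2$ on the shell $\{1<|z|<2\}\subset\C^2$ \cite{Hor04}, but not on its intersection with a small ball centered on the inner sphere \cite{LaSh13}. We show that locality is restored once the cohomology is required to vanish from degree $q$ on. No compactness and no small constant are needed.

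Earlier Sobolev estimates return to the geometry of the boundary at each order. They use weighted a priori estimates, as in \cite{Koh73,Har09,HaRa15,HaRa18}, or integral kernels, as in \cite{Yao25}. We use only the fact that $\dbar$ is solvable in $L^2$, whatever the reason for it. In particular, Kohn's theorem on smooth solvability becomes a consequence of H\"ormander's $L^2$ theorem.

Our method is to couple $\dbar$ with the Koszul complex of $z_1-a_1,\dots,z_n-a_n$. Exactness of the coupled complex depends only on the germ of $\Om$ at $a$, and it is stable under small perturbations. Several ingredients are borrowed. The use of Koszul complexes to localize comes from Taylor's joint spectrum \cite{Tay70,EsPu96}, and the coupled complex was studied on pseudoconvex domains in \cite{WeFa15}. The forms $g$, $h$ and $\Phi_w$ below are those of weighted integral formulas \cite{BeAn82,And03}. Lemma \ref{lem:spectral} uses Berberian's construction of approximate eigenvectors \cite{Ber62} and is close in spirit to Leiterer's theorem on holomorphic families of surjections \cite{Lei78}. Kernels supported in a cone are a standard tool on Lipschitz domains \cite{Ryc99,ShYa24}.

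Section \ref{sec:local} contains the definitions and the main theorems. The coupled complex and its basic estimate are the content of Section \ref{sec:basic}. In Section \ref{sec:sobolev} we treat Sobolev spaces and complete the proofs.

\section{Locally solvable domains}\label{sec:local}

\subsection{Notation}
Throughout, $\Om\subset\C^n$ is open and $\dbar$ acts in the sense of distributions, on its maximal domain. We write $z\cdot w=\sum z_jw_j$ and $\Om(a,R)=\Om\cap B(a,R)$. The space $C_b^\infty$ consists of the smooth functions on $\C^n$ with bounded derivatives of all orders.

\begin{defn}
A \emph{coefficient system} $X$ on $\Om$ is a chain of continuously embedded Banach spaces $X_0\subset\dots\subset X_n\subset\mathcal D'(\Om)$ such that, for some $A$ and $N$,
\begin{equation}\label{eq:module}
\|\chi f\|_{X_r}\le A\|\chi\|_{C^N}\|f\|_{X_r},\qquad \chi\in C_b^\infty,\ f\in X_r .
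\end{equation}
We let $X_{0,r}$ be the space of $(0,r)$-forms with coefficients in $X_r$. If the $X_r$ coincide, we call $X$ a \emph{coefficient space}.
\end{defn}

Examples are $L^p(\Om)$, $1\le p\le\infty$, and the H\"older spaces. Unequal spaces $X_r$ will describe estimates with a gain. For $s\in\R$, $1<p<\infty$ and $\lambda\ge1$, give $W^{s,p}_\lambda(\C^n)$ the norm $\|(\lambda^2-\Delta)^{s/2}f\|_{L^p}$. Let $W^{s,p}_\lambda(\Om)$ be the space of restrictions to $\Om$, with the quotient norm. Let $W^{s,p}_\lambda[\Omb]$ be the subspace of elements supported in $\Omb$, regarded as a coefficient space on $\C^n$. By dilation, \eqref{eq:module} holds for these spaces uniformly in $\lambda$. We omit $\lambda$ when $\lambda=1$ and $p$ when $p=2$, and we write $L^2[\Omb]$ for $W^0[\Omb]$.

\begin{defn}\label{def:lip}
We say $\Om$ is \emph{uniformly Lipschitz} if there are $R_0>0$ and a closed convex cone $\Gamma$ with nonempty interior with the following property. For every $a\in\C^n$ there are a rotated copy $\Gamma_a$ of $\Gamma$ and an open set $G_a$ such that $G_a+\Gamma_a\subset G_a$ and $\Om(a,R_0)=G_a\cap B(a,R_0)$.
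\end{defn}

This includes bounded Lipschitz domains, and also the domains with a uniformly $C^2$ defining function in the sense of \cite{HaRa18}.

\subsection{Local solvability and closed range for $\dbar$}

\begin{defn}
Let $X$ be a coefficient system on $\Om$ and $1\le q\le n$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\dbar$ is \emph{$q$-solvable in $X$} if, for all $r\ge q$, every $\dbar$-closed $f\in X_{0,r}$ equals $\dbar u$ for some $u\in X_{0,r-1}$.
\item $\dbar$ is \emph{locally $q$-solvable in $X$ at $a\in\C^n$} if, whenever $r\ge q$, $R>0$, and $f\in X_{0,r}$ is $\dbar$-closed on $\Om(a,R)$, there are $\rho>0$ and $u\in X_{0,r-1}$ with $\dbar u=f$ on $\Om(a,\rho)$.
\item $\dbar$ is \emph{uniformly locally $q$-solvable in $X$} if (ii) holds at every $a$, with $\|u\|\le C\|f\|$ and with $\rho$ and $C$ depending only on $R$.
\end{enumerate}
\end{defn}

In (i) the ranges are closed, so $u$ can be chosen with $\|u\|\le C\|f\|$. Condition (ii) is empty for $a\notin\Omb$. In $L^p$, H\"older and Sobolev spaces it holds at interior points by the Dolbeault lemma and elliptic regularity, so only boundary points matter.

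\begin{thm}\label{thm:local}
Let $\Om\subset\C^n$ be any bounded open set and $X$ any coefficient system on $\Om$. Then $\dbar$ is $q$-solvable in $X$ if and only if it is locally $q$-solvable in $X$ at every point of $\Omb$.
\end{thm}

\begin{thm}\label{thm:order}
Let $\Om\subset\C^n$ be a bounded Lipschitz domain and $1\le q\le n$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Let $1<p<\infty$ and $\ep_q,\dots,\ep_n\ge0$. Suppose that for each $r\ge q$ the statement
\[
\text{every $\dbar$-closed $f\in W^{s,p}_{0,r}(\Om)$ equals $\dbar u$ for some $u\in W^{s+\ep_r,p}_{0,r-1}(\Om)$}
\]
is true for at least one $s\in\R$. Then it is true for all $r\geq q$ and all $s\in\R$.
\item If $\dbar$ is $q$-solvable in $L^2(\Om)$, then every $\dbar$-closed $f\in C^\infty_{0,r}(\Omb)$, $r\ge q$, equals $\dbar u$ for some $u\in C^\infty_{0,r-1}(\Omb)$.
\end{enumerate}
\end{thm}

In degree $n-1$ these theorems describe closed range itself.

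\begin{cor}\label{cor:top}
Let $\Om\subset\C^n$, $n\ge2$, be a bounded Lipschitz domain with $\C^n\setminus\Omb$ connected, and let $s\in\R$. Then $\dbar:W^s_{0,n-2}(\Om)\to W^s_{0,n-1}(\Om)$ has closed range if and only if $\dbar$ is locally $(n-1)$-solvable in $L^2(\Om)$ at every boundary point.
\end{cor}

On unbounded domains we use spaces $H^s(\Om,e^{-t|z|^2})$, $s\in\R$, which are defined in Section \ref{ss:weighted}. For an integer $k\ge0$ the norm is equivalent to
\begin{equation}\label{eq:integer}
\Big(\sum_{j+|\alpha|\le k}\int_\Om(1+|z|)^{2j}|\p^\alpha f|^2e^{-t|z|^2}\,dV\Big)^{1/2},
\end{equation}
where $\p^\alpha$ runs over real derivatives. By \cite[Proposition 3.5]{HaRa14}, this gives the spaces of \cite{HaRa18} on the domains considered there.

\begin{thm}\label{thm:unbounded}
Let $\Om\subset\C^n$ be uniformly Lipschitz, $1\le q\le n-1$, and $s\in\R$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
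\item $\dbar$ is $q$-solvable in $H^s(\Om,e^{-t|z|^2})$ for all sufficiently large $t$ if and only if it is uniformly locally $q$-solvable in $L^2(\Om)$. For $s=0$ this holds on every open set.
\item The $\dbar$-complex on $H^s(\Om,e^{-t|z|^2})$ is exact in degrees $0,\dots,q$ and has closed range in degree $q+1$ for all sufficiently large $-t$ if and only if $\dbar$ is uniformly locally $(n-q)$-solvable in $L^2[\Omb]$.
\end{enumerate}
In particular, each of these global properties holds for every $s$ as soon as it holds for one.
\end{thm}

\begin{rem}
Suppose that $\Om$ has connected boundary, positive reach and a uniformly $C^3$ defining function, and satisfies weak $Z(q)$ with matrix $\Upsilon$. If $\Tr\Upsilon<q$, the $L^2$ theorem of \cite{HaRa17} and the percolation result of \cite{HaRa18} give the global property in (i) for $s=0$. If $\Tr\Upsilon>q$, they give the one in (ii), once the basic identity of \cite{HaRa17} is also applied to functions. Theorem \ref{thm:unbounded} then gives solvability for every real $s$. In \cite{HaRa18} this requires $0\le s\le m-2$ on a $C^m$ domain that is asymptotically non-radial. That paper also estimates the weighted $\dbar$-Neumann operator, which we do not consider.
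\end{rem}

\begin{example}
Let $\Om$ be bounded and $1\le p\le\infty$. Suppose that near each boundary point a local biholomorphism identifies $\Om$ with a piece of some bounded open set on which $\dbar$ is $q$-solvable in $L^p$. The two directions of Theorem \ref{thm:local} show that $\dbar$ is $q$-solvable in $L^p(\Om)$. The models may change from point to point, and they need not be compatible in any way. Conversely, supremum norm estimates fail on some smooth pseudoconvex domains \cite{Sib80,Du26}. Any such failure, on any bounded open set, is caused by a bounded $\dbar$-closed germ with no bounded primitive at a single boundary point.
\end{example}

\section{The basic estimate}\label{sec:basic}

\subsection{The Koszul complex at a point}
Let $E$ be the exterior algebra generated by $d\bar z_1,\dots,d\bar z_n$, of degree $1$, and by symbols $e_1,\dots,e_n$, of degree $-1$. Let $\iota_j$ be the odd derivation of $E$ with $\iota_je_l=\delta_{jl}$ and $\iota_jd\bar z_l=0$. For $a\in\C^n$ set
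\[
\delta_a=\sum_{j=1}^n(z_j-a_j)\iota_j,\qquad D_a=\dbar+\delta_a .
\]
Then $D_a$ is an odd derivation of degree $1$ on $E$-valued distributions, $D_a^2=0$, and $D_a\iota_j=-\iota_jD_a$. Let $\K^k=\K^k(X)$ consist of the sums
\[
F=\sum_{j=0}^nF_j,\qquad F_j=\sum_{|J|=j}f_J\wedge e_J,\qquad f_J\in X_{0,k+j},
\]
normed by the $\ell^2$ sum of the norms of all coefficients. Each $\iota_j:\K^k\to\K^{k+1}$ has norm at most $1$. Multiplication by a homogeneous $E$-valued function with coefficients in $C_b^\infty$ is bounded, because $X_r\subset X_{r+1}$.

\begin{defn}
We say that $X$ satisfies \emph{$K(q)$ at $a$ with constant $C$} if, for $k\ge q$, every $F\in\K^k$ with $D_aF=0$ equals $D_aU$ for some $U\in\K^{k-1}$ with $\|U\|\le C\|F\|$.
\end{defn}

Since $D_a$ is a closed operator, the existence of $U$ already implies the existence of $C$.

We will solve $D_aV=F$ by means of the system
\begin{equation}\label{eq:stair}
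\dbar V_n=F_n,\qquad \dbar V_j=F_j-\delta_aV_{j+1},\quad j=n-1,\dots,0 .
\end{equation}
If $D_aF=0$, that is, $\dbar F_j=-\delta_aF_{j+1}$, then each right-hand side is $\dbar$-closed wherever the preceding equation holds. Its coefficients are forms of degree $k+j\geq k$.

\begin{lem}\label{lem:cutoff}
For each $R>0$ there are $E$-valued functions $g$ and $h$, of degrees $0$ and $-1$, whose coefficients are bounded in $C_b^\infty$ independently of $a$, such that $\supp g\subset B(a,R)$ and the following hold.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $D_aF=0$ on $\Om$ and $D_aV=F$ on $\Om(a,R)$, then $D_a(g\wedge V+h\wedge F)=F$ on $\Om$.
\item If $D_aF=0$ on $\Om(a,R)$, then $D_a(g\wedge F)=0$ on $\Om$. If also $D_aV=g\wedge F$, then $D_a(V+h\wedge F)=F$ on $\Om(a,R)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\ne a$ let $\sigma=|z-a|^{-2}\sum(\bar z_j-\bar a_j)e_j$. The element $D_a\sigma=1+\dbar\sigma$ is even and $D_a$-closed, and it is invertible because $\dbar\sigma$ is nilpotent. So $v=\sigma\wedge(D_a\sigma)^{-1}$ satisfies $D_av=1$. Its coefficients are homogeneous of negative degree in $z-a$. Take $\chi\in C_c^\infty(B(a,R))$ equal to $1$ near $a$, a translate of a fixed function, and put
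\[
h=(1-\chi)v,\qquad g=1-D_ah=\chi+\dbar\chi\wedge v .
\]
Both assertions follow from $D_ag=0$ and $D_a(h\wedge F)+h\wedge D_aF=F-g\wedge F$.
\end{proof}

\begin{prop}\label{prop:koszul}
The following are equivalent:
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\dbar$ is locally $q$-solvable in $X$ at $a$;
\item $X$ satisfies $K(q)$ at $a$;
\item statement (i) holds with $\|u\|\le C\|f\|$, where $\rho$ and $C$ depend on $R$ but not on $f$.
\end{enumerate}
The constants in (ii) and (iii) control one another. This control depends only on $n$, $A$, $N$ and the norms of the inclusions $X_r\subset X_{r+1}$, and not on $a$.
\end{prop}

\begin{proof}
Assume (i), and let $F\in\K^k$ be $D_a$-closed, $k\ge q$. Solve \eqref{eq:stair} on $n+1$ successively smaller balls about $a$, starting inside $B(a,1)$. At each step multiply $\delta_aV_{j+1}$ by a cutoff equal to $1$ on $B(a,1)$, so that the data stay in $X$. We obtain $V\in\K^{k-1}$ with $D_aV=F$ near $a$, and Lemma \ref{lem:cutoff}(i) gives (ii). If (iii) holds, all radii and norms in this argument are controlled.

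It remains to deduce (iii) from (ii). By Lemma \ref{lem:cutoff}(ii) there is $C_1\ge1$ such that any $F\in\K^r$, $r\ge q$, that is $D_a$-closed on $\Om(a,R)$ equals $D_aU$ on the same set, with $\|U\|\le C_1\|F\|$. Let $f\in X_{0,r}$ be $\dbar$-closed on $\Om(a,R)$. Choose $U^\alpha\in\K^{r-1}$, for multi-indices $\alpha$, so that on $\Om(a,R)$
\[
D_aU^0=f,\qquad D_aU^\alpha=\sum_j\iota_jU^{\alpha-1_j}\quad(\alpha\ne0).
\]
Here $1_j$ is the $j$th unit vector, and terms with a negative index are zero. The recursion can be continued, since $D_a$ of the last sum is $-\iota_jf=0$ if $\alpha=1_j$ and is $-\sum_{j,l}\iota_j\iota_lU^{\alpha-1_j-1_l}=0$ if $|\alpha|\ge2$. We may arrange that $\|U^\alpha\|\le C_1(nC_1)^{|\alpha|}\|f\|$.

Fix $\rho\le\min\{R/2,1/(4nC_1)\}$, and take $\chi\in C_c^\infty(B(a,2\rho))$ equal to $1$ on $B(a,\rho)$. Since $\|\chi(z-a)^\alpha\|_{C^N}\le C_\rho(1+|\alpha|)^N(2\rho)^{|\alpha|}$, the series $U=\sum_\alpha\chi(z-a)^\alpha U^\alpha$ converges in $\K^{r-1}$ and $\|U\|\le C\|f\|$. On $\Om(a,\rho)$,
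\[
D_aU=f+\sum_\alpha(z-a)^\alpha\sum_j\iota_jU^{\alpha-1_j}=f+\delta_aU .
\]
Thus $\dbar U=f$ there, and we take for $u$ the component $U_0$ that contains no $e_j$.
\end{proof}

Two systems, on $\Om$ and on $\Om'$, \emph{agree near $a$} if $\Om$ and $\Om'$ coincide in a ball about $a$ and multiplication by a cutoff, supported in that ball and equal to $1$ near $a$, maps each system boundedly to the other. Statement (iii) clearly passes between such systems, with control of the constants. Hence so does $K(q)$.

\subsection{From points to the whole domain}
The first of our two globalization tools is for bounded sets.

\begin{lem}\label{lem:spectral}
Let $T:Y\to Z$ be a bounded operator between Banach spaces. Let $A_1,\dots,A_n$ be commuting bounded operators on $Z$, and let $B_1,\dots,B_n$ be bounded operators on $Y$ with $TB_j=A_jT$. If
\[
TY+\sum_{j=1}^n(A_j-a_j)Z=Z\qquad\text{for every }a\in\C^n,
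\]
then $TY=Z$.
\end{lem}

\begin{proof}
Suppose that $T$ is not onto. Then $T^*$ is not bounded below. Let $\mathcal N$ be the space of bounded sequences $(\ell_i)$ in $Z^*$ with $T^*\ell_i\to0$, modulo null sequences, with norm $\limsup\|\ell_i\|$. This is a nonzero Banach space, and $A_1^*$ acts on it because $T^*A_1^*=B_1^*T^*$. A boundary point $a_1$ of the spectrum of this action is an approximate eigenvalue. Choosing one term from each of a sequence of approximate eigenvectors, we find unit vectors $\ell_i\in Z^*$ with $T^*\ell_i\to0$ and $(A_1^*-a_1)\ell_i\to0$. Therefore
\[
T_1:Y\oplus Z\to Z,\qquad T_1(y,x)=Ty+(A_1-a_1)x,
\]
is not onto. Since $T_1(B_j\oplus A_j)=A_jT_1$, we can repeat the argument with $T_1$ and $A_2$. After $n$ steps we contradict the hypothesis.
\end{proof}

The second tool is quantitative. Let $X$ be a Hilbert coefficient space such that
\begin{equation}\label{eq:dense}
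\text{the $f\in X$ with bounded support and with first derivatives in $X$ are dense.}
\end{equation}
The operators $D_w=D_0-\sum w_j\iota_j$, $w\in\C^n$, are then closed and densely defined on the Hilbert spaces $\K^k$, with a common domain. For $t>0$ let $d\mu_t=(t/\pi)^ne^{-t|w|^2}dV(w)$, and let $\F^k$ be the Hilbert space of entire functions $U:\C^n\to\K^k$ with
\[
\|U\|_t^2=\int\|U(w)\|^2\,d\mu_t(w)<\infty .
\]
Define $(\DD U)(w)=D_wU(w)$ for those $U\in\F^k$ for which the result lies in $\F^{k+1}$. The operator $\DD$ is closed and $\DD^2=0$. It is densely defined, because its domain contains $\kappa_bv$ for $v\in\Dom(D_0)$ and $\kappa_b(w)=e^{tw\cdot\bar b}$.

\begin{prop}\label{prop:basic}
Suppose that $X$ satisfies $K(q)$ at every point with the same constant $C$. If $t\ge4n^2C^2$ and $k\ge q$, then
\[
\|U\|_t\le2C\big(\|\DD U\|_t+\|\DD^*U\|_t\big),\qquad U\in\F^k\cap\Dom(\DD)\cap\Dom(\DD^*).
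\]
Consequently every $F\in\F^k$ with $\DD F=0$ equals $\DD U$ for some $U$ with $\|U\|_t\le2C\|F\|_t$.
\end{prop}

\begin{proof}
Split $V\in\K^k\cap\Dom(D_b)\cap\Dom(D_b^*)$ along $\ker D_b$ and its orthogonal complement. Using $K(q)$ in degree $k$ for the first part and in degree $k+1$ for the second, we get
\begin{equation}\label{eq:point}
\|V\|\le C\big(\|D_bV\|+\|D_b^*V\|\big).
\end{equation}
The reproducing property gives $(U,\kappa_bv)_t=(U(b),v)$ and $(U,w_j\kappa_bv)_t=t^{-1}(\p_jU(b),v)$, where $\p_j=\p/\p w_j$. Testing $\DD^*U$ against $\kappa_bv$ with $v\in\Dom(D_0)$ therefore yields
\[
\big((\DD^*U)(b),v\big)=(U(b),D_0v)-t^{-1}\sum_j\big(\iota_j^*\p_jU(b),v\big).
\]
Hence $U(b)\in\Dom(D_0^*)$, and
\[
D_b^*U(b)=(\DD^*U)(b)+t^{-1}\sum_j\iota_j^*\big(\p_jU(b)-t\bar b_jU(b)\big).
\]
For polynomial $U$, integration by parts gives $\|\p_jU-t\bar w_jU\|_t^2=t\|U\|_t^2$. Polynomials are dense in $\F^k$, so this holds in general. Apply \eqref{eq:point} to $U(b)$ and take the norm in $L^2(\mu_t)$:
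\[
\|U\|_t\le C\big(\|\DD U\|_t+\|\DD^*U\|_t\big)+nCt^{-1/2}\|U\|_t .
\]
The last term can be absorbed. Solvability follows by the usual Hilbert space argument \cite[\S1.1]{Hor65}.
\end{proof}

\section{Solvability of $\dbar$ in Sobolev spaces}\label{sec:sobolev}

\subsection{The weighted spaces}\label{ss:weighted}
Fix $\chi_0\in C_c^\infty(\C^n)$ whose translates $\chi_\nu=\chi_0(\cdot-\nu)$, $\nu\in\Z^{2n}\subset\C^n$, sum to $1$. For $t\in\R$ and $a\in\C^n$ put
\[
\gamma_{t,a}(z)=e^{-t\bar a\cdot z+t|a|^2/2}.
\]
This function is holomorphic, and $|\gamma_{t,a}(z)|^2=e^{-t|z|^2}e^{t|z-a|^2}$.

\begin{defn}
A Hilbert coefficient space $X$ is \emph{localizable} if it satisfies \eqref{eq:dense} and $\|f\|_X^2\approx\sum_\nu\|\chi_\nu f\|_X^2$ for all distributions $f$, the two sides being finite together. In that case $X^t$ denotes the coefficient space with norm
\[
\|f\|_{X^t}^2=\sum_\nu\|\chi_\nu\gamma_{t,\nu}f\|_X^2 .
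\]
The space $H^s(\Om,e^{-t|z|^2})$ is defined by the norm
\[
\Big(\sum_\nu\|\chi_\nu\gamma_{t,\nu}f\|^2_{W^s_{1+|\nu|}(\Om)}\Big)^{1/2},
\]
and $H^s[\Omb,e^{-t|z|^2}]$ is defined in the same way from $W^s_{1+|\nu|}[\Omb]$.
\end{defn}

On any open set, $X=L^2(\Om)$ is localizable and $X^t=L^2(\Om,e^{-t|z|^2})$. Now let $\Om$ be uniformly Lipschitz. Then $C_c^\infty(\Om)$ is dense in $W^s[\Omb]$: use a partition of unity and mollifiers supported in the interiors of the cones $\Gamma_a$. The $\chi_\nu$ have bounded overlap, and $1+|\nu|$ varies slowly. It follows that $X=H^s(\Om,1)$ and $X=H^s[\Omb,1]$ are localizable, and that $X^t$ is the corresponding weighted space. For integers $k\ge0$, Stein's extension operator \cite[Chapter VI]{Ste70} gives
\begin{equation}\label{eq:stein}
\|f\|_{W^k_\lambda(\Om)}\approx\sum_{|\alpha|\le k}\lambda^{k-|\alpha|}\|\p^\alpha f\|_{L^2(\Om)}\approx\lambda^k\|f\|_{L^2(\Om)}+\|f\|_{W^k(\Om)}
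\end{equation}
uniformly in $\lambda$. Each derivative of $\gamma_{\pm t,\nu}$ costs a factor $O(1+|\nu|)$, so \eqref{eq:integer} follows.

\begin{prop}\label{prop:gauss}
Let $X$ be localizable. Then $\dbar$ is uniformly locally $q$-solvable in $X$ if and only if it is $q$-solvable in $X^t$ for all sufficiently large $t$. In the forward direction, the threshold for $t$ and the bound for the solution at a given $t$ depend only on $n$ and on the constants in the hypotheses.
\end{prop}

\begin{proof}
By Proposition \ref{prop:koszul}, uniform local $q$-solvability means that $K(q)$ holds at all points with one constant. Assume this, and let $t$ be as in Proposition \ref{prop:basic}.

Write $z=\nu+\zeta$ and $w=\nu+b$. Up to unimodular factors independent of $z$,
\begin{align*}
e^{-t|w|^2/2}e^{t\bar z\cdot(w-z)}\gamma_{t,\nu}(z)^{-1}&=e^{t\bar\zeta\cdot(b-\zeta)-t|b|^2/2},\\
e^{-t|w|^2/2}e^{tz\cdot\bar w}\gamma_{t,\nu}(z)&=e^{t\zeta\cdot\bar b-t|b|^2/2}.
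\end{align*}
Near $\supp\chi_\nu$, both functions have $C^N$ norm in $z$ at most $C_te^{-t|w-\nu|^2/4}$.

Let $f\in X^t_{0,r}$ be $\dbar$-closed, $r\ge q$. The element
\[
\Phi_w=\exp\Big(-tD_w\sum_j\bar z_je_j\Big)=e^{t\bar z\cdot(w-z)}\exp\Big(-t\sum_jd\bar z_j\wedge e_j\Big)
\]
has degree $0$, is $D_w$-closed, and is entire in $w$. Set $F(w)=\Phi_w\wedge f$. By the first bound and \eqref{eq:module},
\[
e^{-t|w|^2}\|F(w)\|^2\le C\sum_\nu e^{-t|w-\nu|^2/2}\|\chi_\nu\gamma_{t,\nu}f\|_X^2 .
\]
Thus $F\in\F^r$, $\|F\|_t\le C\|f\|_{X^t}$ and $\DD F=0$. Proposition \ref{prop:basic} gives $U\in\F^{r-1}$ with $\DD U=F$ and $\|U\|_t\le C\|f\|_{X^t}$. The part of this equation that contains no $e_j$ reads
\begin{equation}\label{eq:efree}
\dbar U_0(w)+\sum_j(z_j-w_j)V_j(w)=e^{t\bar z\cdot(w-z)}f,
\end{equation}
where the $V_j$ are, up to sign, the coefficients of $e_j$ in $U_1$.

We now restrict to $w=z$ by setting $u=\int e^{tz\cdot\bar w}U_0(w)\,d\mu_t(w)$. The second bound and the Cauchy--Schwarz inequality give
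\[
\|\chi_\nu\gamma_{t,\nu}u\|^2\le C\int\|\chi_\nu U_0(w)\|^2d\mu_t(w),
\]
so $\|u\|_{X^t}\le C\|U\|_t$. Multiply \eqref{eq:efree} by $e^{tz\cdot\bar w}$ and integrate against $\mu_t$. The first term gives $\dbar u$, and the right-hand side gives $f$. The map $V\mapsto\int(z_j-w_j)e^{tz\cdot\bar w}V(w)\,d\mu_t$ is continuous from the norm $\|\cdot\|_t$ to $\mathcal D'(\Om)$. It annihilates polynomials in $w$, because $\int e^{tz\cdot\bar w}w^\alpha d\mu_t=z^\alpha$. So the sum contributes nothing, and $\dbar u=f$.

Conversely, choose $0<t_n<\dots<t_0$ such that $\dbar$ is $q$-solvable in each $X^{t_j}$. Put $\|f\|_{t,a}=\|\gamma_{t,a}^{-1}f\|_{X^t}$. Since $\gamma_{t,a}$ is holomorphic and has no zeros, $\dbar$ is $q$-solvable in the norms $\|\cdot\|_{t_j,a}$ with constants independent of $a$. Up to a unimodular constant,
\[
\gamma_{t,\nu}(z)/\gamma_{t,a}(z)=e^{-t(\bar\nu-\bar a)\cdot(z-\nu)-t|\nu-a|^2/2}.
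\]
Hence, for $0\le t<t'$ and $\chi\in C_c^\infty(\C^n)$, we have uniformly in $a$
\[
\|f\|_{t',a}+\sum_j\|(z_j-a_j)f\|_{t',a}\le C\|f\|_{t,a},\qquad \|\chi(\cdot-a)f\|_X\le C\|f\|_{t,a}.
\]
Moreover $\|f\|_{0,a}\approx\|f\|_X$. Given a $D_a$-closed $F\in\K^k(X)$, $k\ge q$, we can therefore solve \eqref{eq:stair} on all of $\Om$, estimating $V_j$ in the norm $\|\cdot\|_{t_j,a}$. By Lemma \ref{lem:cutoff}(i), $g\wedge V+h\wedge F$ is a solution in $\K^{k-1}(X)$, with a bound independent of $a$.
\end{proof}

\subsection{Changing the Sobolev order}
We need operators of arbitrary order that act on a Lipschitz epigraph, commute with $\dbar$, and almost commute with the coordinates. Write $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

\begin{lem}\label{lem:cone}
Let $\Gamma\subset\R^{2n}$ be a closed convex cone with nonempty interior. There is a smooth function $\psi$ on $\R^{2n}$ with
\[
\Rre\psi\ge0,\qquad 1+\Rre\psi(\xi)\ge c\langle\xi\rangle^{1/2},\qquad|\p^\alpha\psi(\xi)|\le C_\alpha\langle\xi\rangle^{1/2-|\alpha|},
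\]
such that, for all $M\ge1$ and $\sigma\in\R$, $(M+\psi)^\sigma$ is the Fourier transform of a tempered distribution supported in $\Gamma$.
\end{lem}

\begin{proof}
Take $\theta\in C_c^\infty(\R^{2n})$ supported in $\Gamma$, with $\theta\ge0$ and $\int\theta=1$, and set
\[
\psi(\xi)=\sum_{j\ge0}2^{j/2}\big(1-\hat\theta(2^{-j}\xi)\big).
\]
We have $|1-\hat\theta(\eta)|\le C\min\{1,|\eta|\}$. Also $\Rre(1-\hat\theta(\eta))$ is nonnegative, and it is at least $c>0$ for $|\eta|\ge1$. The estimates follow from these facts and the rapid decay of the derivatives of $\hat\theta$.

The $J$th partial sum has the form $\psi_J=c_J-\hat m_J$, where $m_J$ is a positive measure on $\Gamma$ of mass $c_J$. The binomial series
\[
(M+\psi_J)^\sigma=(M+c_J)^\sigma\sum_{i\ge0}\binom{\sigma}{i}\Big(\frac{-\hat m_J}{M+c_J}\Big)^i
\]
is the Fourier transform of a series of measures that converges in total variation. These measures are supported in $\Gamma$, since $\Gamma+\Gamma\subset\Gamma$. Finally $1\le|M+\psi_J|\le C_M\langle\xi\rangle^{1/2}$, so we may let $J\to\infty$ in $\mathcal S'$.
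\end{proof}

\begin{prop}\label{prop:shift}
Let $\Om$ be uniformly Lipschitz, $1<p<\infty$, $s_0\ge\dots\ge s_n$, and $\sigma\in\R$. If the system $(W^{s_r,p}_\lambda(\Om))_r$ satisfies $K(q)$ at $a$ with constant $C$, then $(W^{s_r+\sigma,p}_\lambda(\Om))_r$ satisfies $K(q)$ at $a$ with a constant that may depend on $C$ but not otherwise on $a$ or $\lambda$. The same is true for the spaces $W^{s_r,p}_\lambda[\Omb]$.
\end{prop}

\begin{proof}
The spaces on $\Om$ and on $G=G_a$ agree near $a$, uniformly in $a$ and $\lambda$, so we may replace $\Om$ by $G$. Let $X=(W^{s_r,p}_\lambda(G))_r$, and let $C$ now be its constant. Take $\psi$ from Lemma \ref{lem:cone} for the cone $-\Gamma_a$; the bounds do not depend on the rotation. Let $\Lambda^\sigma$ be the Fourier multiplier with symbol
\[
\lambda^\sigma\big(M+\psi(\xi/\lambda)\big)^{2\sigma},
\]
where $M$ will be chosen below. The transposes of $\Lambda^{\pm\sigma}$ send $\varphi\in C_c^\infty(G)$ to Schwartz functions supported in $\supp\varphi+\Gamma_a\subset G$. Hence $\Lambda^{\pm\sigma}$ preserve the tempered distributions that vanish on $G$, and they act on restrictions to $G$. By Mikhlin's theorem and dilation, $\Lambda^\sigma:W^{s+\sigma,p}_\lambda(G)\to W^{s,p}_\lambda(G)$ is an isomorphism, with bounds independent of $\lambda$. It commutes with $\dbar$.

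The operator $R_j=\Lambda^\sigma z_j\Lambda^{-\sigma}-z_j$ also acts on restrictions to $G$. It is a Fourier multiplier, and its symbol is a fixed linear combination of the functions $\sigma\lambda^{-1}\beta_l(\xi/\lambda)$, where $\beta_l=(M+\psi)^{-1}\p\psi/\p\xi_l$. Since $|M+\psi|\ge\max\{M,c\langle\xi\rangle^{1/2}\}$, we have $|\p^\alpha\beta_l|\le C_\alpha M^{-1}\langle\xi\rangle^{-|\alpha|}$. So $R_j$ has norm $O(|\sigma|/M)$ on every $W^{s,p}_\lambda(G)$. Thus
\[
D':=\Lambda^\sigma D_a\Lambda^{-\sigma}=D_a+\mathcal R,\qquad \mathcal R=\sum_jR_j\iota_j,
\]
and we fix $M$ so large that $\mathcal R:\K^k(X)\to\K^{k+1}(X)$ has norm at most $1/(5C)$ for all $k$.

It suffices to solve $D'U=F$ with a bound when $F\in\K^k(X)$, $k\ge q$, and $D'F=0$. The element $D_aF=-\mathcal RF$ lies in $\K^{k+1}(X)$ and is $D_a$-closed. So $D_aF=D_aF'$ with $\|F'\|\le\frac15\|F\|$. Then $F-F'=D_aU'$ with $\|U'\|\le\frac65C\|F\|$. The remainder
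\[
F-D'U'=F'-\mathcal RU'
\]
is $D'$-closed and has norm at most $(\frac15+\frac6{25})\|F\|\le\frac12\|F\|$. Iterating and summing, we obtain a solution with $\|U\|\le3C\|F\|$.

For the spaces of distributions supported in $\overline G$, use the cone $\Gamma_a$ in place of $-\Gamma_a$. Then $\Lambda^{\pm\sigma}$ preserve support in $\overline G$, and the rest of the argument is unchanged.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Since $\Om$ is bounded, multiplication by $z_j$ is bounded on each $X_r$. If $\dbar$ is $q$-solvable, we can solve \eqref{eq:stair} on all of $\Om$. So $K(q)$ holds at every point, and Proposition \ref{prop:koszul} gives local solvability.

Conversely, local solvability gives $K(q)$ at every $a\in\C^n$. We use descending induction on $r\ge q$, assuming that $\dbar$ is solvable in all degrees greater than $r$. Let $Z$ be the space of $\dbar$-closed forms in $X_{0,r}$, and let $Y=\{u\in X_{0,r-1}:\dbar u\in X_{0,r}\}$ with the graph norm.

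Fix $f\in Z$ and $a\in\C^n$. Since $D_af=0$, we have $f=D_aU$ with $U=U_0+\dots+U_m\in\K^{r-1}$ and $m\geq1$. Comparing the terms with $m$ factors $e_j$ shows that $\dbar U_m=0$. If $m\ge2$, the coefficients of $U_m$ have degree $r-1+m>r$. Then $U_m=\dbar W$, where $W\in\K^{r-2}$ has $m$ factors $e_j$, and replacing $U$ by $U-D_aW$ lowers $m$. So we may assume $m=1$, in which case
\[
f=\dbar U_0+\sum_j(z_j-a_j)f_j,\qquad f_j\in Z,\quad U_0\in Y .
\]
Lemma \ref{lem:spectral}, with $T=\dbar$ and with $A_j$, $B_j$ given by multiplication by $z_j$, now shows that $\dbar Y=Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Proof of (i): Fix $r\geq q$ and assume the conclusion in all degrees greater than $r$. Choose $s_r$ for which the statement holds in degree $r$. Define the remaining $s_j$ by $s_{j-1}-s_j=\ep_j$ for $j\ge r$ and $s_{j-1}=s_j$ for $j<r$. Then $\dbar$ is $r$-solvable in $(W^{s_j,p}(\Om))_j$. By Theorem \ref{thm:local} and Propositions \ref{prop:koszul} and \ref{prop:shift}, it is $r$-solvable in $(W^{s_j+\sigma,p}(\Om))_j$ for every $\sigma$. This is the conclusion in degree $r$.

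Proof of (ii): On a bounded set the weights do not change the spaces. So Proposition \ref{prop:gauss} shows that $\dbar$ is uniformly locally $q$-solvable in $L^2(\Om)=W^0_\lambda(\Om)$. By Propositions \ref{prop:koszul}, \ref{prop:shift} and \ref{prop:gauss}, it is $q$-solvable in each $W^k_\lambda(\Om)$ with a constant independent of $\lambda$.

Fix $r\ge q$ and let $Z^k$ be the space of $\dbar$-closed forms in $W^k_{0,r-1}(\Om)$, $k\ge2$. We claim that $Z^{k+1}$ is dense in $Z^k$ for the $W^{k-2}$ norm. Extend $w\in Z^k$ to $W^k(\C^n)$ and let $w_\lambda$ be the part of the extension with frequencies $|\xi|\le\lambda$. Then $w_\lambda\to w$ in $W^k(\Om)$. On $\Om$ the form $\dbar w_\lambda=\dbar(w_\lambda-w)$ is $O(\lambda^{1-k})$ in $L^2$ and $O(\lambda^2)$ in $W^{k+1}$. By \eqref{eq:stein} it is $O(\lambda^2)$ in $W^{k+1}_\lambda(\Om)$. Solve $\dbar v_\lambda=\dbar w_\lambda$ with the same bound. Then
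\[
\|v_\lambda\|_{W^{k-2}(\Om)}\le\lambda^{-3}\|v_\lambda\|_{W^{k+1}_\lambda(\Om)}=O(\lambda^{-1}),
\]
and $w_\lambda-v_\lambda\in Z^{k+1}$ proves the claim.

A smooth $\dbar$-closed $f$ has a solution $u_k\in W^k$ for every $k$. By the claim we can correct these successively so that $\|u_{k+1}-u_k\|_{W^{k-2}}\le2^{-k}$. The limit is a solution that lies in every $W^k(\Om)$, and hence in $C^\infty(\Omb)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:top}]
In degree $n$ the equation is solvable in every $W^s(\Om)$: extend the data with compact support and solve on $\C^n$. By Theorems \ref{thm:local} and \ref{thm:order}, it is therefore enough to show that the range of $\dbar$ is dense among the $\dbar$-closed forms in $W^s_{0,n-1}(\Om)$. The argument is the duality argument of \cite{LaSh13}. A functional that annihilates the range is given by a $(0,1)$-form $\beta$ with coefficients in $W^{-s}[\Omb]$ and $\dbar\beta=0$ on $\C^n$. Since $n\ge2$, we have $\beta=\dbar\varphi$ with $\varphi\in W^{1-s}(\C^n)$ of compact support. The function $\varphi$ is holomorphic on the connected set $\C^n\setminus\Omb$, so it vanishes there. It is thus a limit in $W^{1-s}$ of functions in $C_c^\infty(\Om)$, and $\beta$ annihilates all $\dbar$-closed forms.
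\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
Proof of (i): The space $X=H^s(\Om,1)$ agrees near each $a$ with $W^s_{1+|a|}(\Om)$, uniformly in $a$. Apply Proposition \ref{prop:shift} with $\lambda=1+|a|$ and $\sigma=\pm s$. Together with Proposition \ref{prop:koszul}, it shows that uniform local $q$-solvability in $X$ is equivalent to the same property in $L^2(\Om)$. Now apply Proposition \ref{prop:gauss}. For $s=0$ only that proposition is needed, and it requires no boundary regularity.

Proof of (ii): The same argument shows that $\dbar$ is uniformly locally $(n-q)$-solvable in $L^2[\Omb]$ if and only if it is $(n-q)$-solvable in $Y^{-t}=H^{-s}[\Omb,e^{t|z|^2}]$ for all sufficiently large $-t$.

The dual of $W^s_\lambda(\Om)$ is $W^{-s}_\lambda[\Omb]$, and $\gamma_{-t,\nu}=\gamma_{t,\nu}^{-1}$. Hence the pairing $\int f\wedge\beta\wedge dz_1\wedge\dots\wedge dz_n$ identifies $Y^{-t}_{0,n-r}$ with the dual of $X^t_{0,r}$, where $X^t=H^s(\Om,e^{-t|z|^2})$. Forms in $C_c^\infty(\Om)$ are a core for $\dbar$ on $Y^{-t}$. To see this, truncate with finite sums of the $\chi_\nu$, localize, and convolve with mollifiers supported in the interiors of the cones $\Gamma_a$. The two maximal $\dbar$-complexes are therefore transposes of one another, up to sign. By the closed range theorem, the complex on $Y^{-t}$ is exact in degrees $\ge n-q$ if and only if the complex on $X^t$ is exact in degrees $\le q$ and has closed range in degree $q+1$.
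\end{proof}

\begin{rem}
The higher degrees enter through the system \eqref{eq:stair}. We do not know whether solvability in a single degree $q\le n-2$, with no assumption on the others, is independent of the Sobolev order. Our criterion is also analytic, and we do not express it in terms of the Levi form. The theorems show that, in the ranges of degrees treated here, any geometric criterion has to be verified only near boundary points and only in $L^2$.
\end{rem}

\end{document}
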